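\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]

\newcommand{\x}{\mathbf{x}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}

\title{A Maximal Domain for Efficient Pricing with Tips\\ in Three-Sided Delivery Platforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study with-tip equilibria of a platform that matches buyers, stores, and couriers. Gonczarowski, Ma, and Parkes proved that an efficient equilibrium exists if buyers are single-minded or if delivery costs split additively in one of two ways. These splits can count a courier's trip to the store or her trip home, but not both.

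We replace additivity by one inequality on pairs of orders and pairs of couriers, and prove that it is the weakest store-by-store relaxation of additivity that guarantees an efficient equilibrium. It holds whenever the costs at each store lie between the maximum and the sum of an order term and a courier term, and hence for round trips in any road network. For such costs, every allocation can be turned in polynomial time into an equilibrium with at least the same welfare. Under our inequality the subsidy needed for efficiency is at most the optimal welfare, and this bound is tight. For arbitrary costs, we characterize when efficient allocations are supported under all valuations, and show that finding an equilibrium of nonnegative welfare is NP-hard even when an efficient one exists.
\end{abstract}

\section{Introduction}

On a food-delivery platform, a buyer can attach a tip to her order before any courier has agreed to carry it. Such a tip is a bid for a courier's time, so it helps to clear the market along with the payments that the platform chooses. \citet{gmp} capture this with the notion of a \emph{with-tip equilibrium}. They show that one always exists, but that all equilibria of a market may be far from efficient. Their main result (their Theorems~5.2 and~5.4) guarantees an efficient equilibrium in three kinds of markets. Writing $c_d(b,s)$ for the cost to courier $d$ of delivering from store $s$ to buyer $b$, these are:
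\begin{enumerate}
\item markets with $c_d(b,s)=c(b,s)+c_d(s)$, which count the trip to the store and the delivery;
\item markets with $c_d(b,s)=c(b,s)+c_d(b)$, which count the delivery and the trip home;
\item markets in which each buyer values at most one store.
\end{enumerate}
The first two assumptions are equations, which an arbitrarily small perturbation can destroy. Neither covers a courier who drives from home to the store, on to the buyer, and back home. Moreover, the equilibria are built by paying couriers generously, at the platform's expense if need be. We therefore take up three questions, each of which \citet{gmp} leave open:
\begin{enumerate}
\item Which conditions on a market are really needed for an efficient equilibrium to exist?
\item Can equilibria with good welfare be computed beyond the three cases above?
\item How much does efficiency depend on subsidizing delivery?
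\end{enumerate}

\subsection{Our Results}

Call the costs at a store \emph{regular} if any two orders $o,o'$ from that store and any two couriers $d,d'$ satisfy
\begin{equation}\tag{R}\label{eq:R}
c_d(o')-c_d(o)\;\leq\; c_{d'}(o')+\big[c_d(o)-c_{d'}(o)\big]^+ ,
\end{equation}
where $[z]^+=\max\{z,0\}$. The left side is the cost of redirecting $d$ from $o$ to $o'$. If $d$ carries $o$ in equilibrium, the right side is a lower bound on the tip that $d'$ would demand for $o'$. Regularity at a buyer is defined in the same way.

Our main result, in Section~\ref{sec:regular}, is that \emph{if costs are regular at all stores, or at all buyers, then every efficient allocation is supported in a with-tip equilibrium} (Theorem~\ref{thm:main}). For existence, only orders of positive value need to satisfy~\eqref{eq:R}, so the theorem contains all three known cases. The condition cannot be weakened. From any violation of~\eqref{eq:R} at a store, we obtain a market with no efficient equilibrium by adding one store whose costs do not depend on the buyer (Theorem~\ref{thm:maximal}).

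An important special case is that of \emph{sandwiched} costs,
\[
\max\{c(b,s),\,c_d(s)\}\;\leq\; c_d(b,s)\;\leq\; c(b,s)+c_d(s).
\]
The known theorem requires equality on the right. Round-trip costs in any directed road network are sandwiched, and so are arbitrary costs that lie within a factor of two of each other. For sandwiched costs we give a polynomial-time algorithm that turns any allocation into an equilibrium with at least the same welfare (Theorem~\ref{thm:convert}). Maximizing equilibrium welfare in these markets is therefore exactly as approximable as maximum-weight 3-dimensional matching.

The equilibria of Theorem~\ref{thm:main} subsidize each trade by at most the welfare it creates, so the total subsidy is at most the optimal welfare $\OPT$. This is tight. Additive costs need no subsidy, and they are the only costs at a store for which this can be guaranteed (Theorem~\ref{thm:subsidy}). Table~\ref{tab:summary} collects these results.

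\begin{table}[t]
\centering\small
\begin{tabular}{lccl}
\toprule
Costs & Efficient equilibrium & Worst-case subsidy & Computation\\
\midrule
Additive & always$^*$ & $0$ & optimum in polynomial time$^*$\\
Sandwiched & always & $\OPT$ & conversion in polynomial time\\
Regular & always & $\OPT$ & pseudo-polynomial conversion\\
Not regular & not guaranteed & -- & no approximation unless P${}={}$NP\\
\bottomrule
\end{tabular}
\caption{Starred entries are due to \citet{gmp}. Conversion means turning a given allocation into an equilibrium without losing welfare.}
\label{tab:summary}
\end{table}

Before turning to regular costs, we treat arbitrary costs in Section~\ref{sec:general}. We give a necessary and sufficient condition on the whole cost array for efficient allocations to be supported under every valuation profile (Theorem~\ref{thm:exact}). Testing this condition is coNP-complete, which is our reason to look for a local condition such as~\eqref{eq:R}. We also show that, unless P${}={}$NP, no polynomial-time algorithm finds an equilibrium of nonnegative welfare in every market that has an efficient one (Theorem~\ref{thm:hard}). Section~\ref{sec:discussion} lists what we leave unresolved.

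\subsection{Related Work}

The model is that of \citet{gmp}. We also take from them the reduction to zero tips, the test of an allocation by a maximum-weight matching, and the comparison of matchings along alternating paths, in which a courier stays with her store or her buyer. Lemmas~\ref{lem:conditions} and~\ref{lem:test} restate the first two tools, with short proofs. A later account \citep[Chapter~3]{ma} also studies the platform's profit, and still lists necessary conditions for efficiency as an open problem.

Two-sided assignment games always have a nonempty core \citep{ss}. With three sides this can fail, but additive structure restores it \citep{quint,stuart,an}. Such results amount to the existence of an integral optimum of a linear program. The subsidy-free equilibria in Theorem~\ref{thm:subsidy}(a) follow quickly from the same idea, and we claim no priority for that part. Our main theorem cannot be proved in this way, since the linear program of a sandwiched market can have an integrality gap (Example~\ref{ex:tight}).

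The form of Theorem~\ref{thm:maximal} follows the maximal-domain theorem of \citet{gs} for gross substitutes. A with-tip equilibrium favors the current allocation, because only a deviating buyer has to attract a courier. In this respect it resembles conditional equilibrium \citep{fkl} and endowed equilibrium \citep{bdo}. Black-box conversion of an allocation into a relaxed equilibrium was studied by \citet{fgl}, in a different model and at a loss of half the welfare.

Three-dimensional assignment with triangle-perimeter costs was studied as an optimization problem by \citet{cs}. Weighted 3-set packing, and hence maximum-weight 3-dimensional matching, can be approximated within $1.786$ \citep{tw}, and a recent preprint gives $3/2+\varepsilon$ \citep{wyy}. \citet{gmp} point out that algorithms for this problem ignore incentives and so do not produce equilibria. Theorem~\ref{thm:convert} removes this obstacle for sandwiched costs.

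\section{Model}\label{sec:model}

A market has a set $B$ of $m$ buyers, a set $S$ of $n$ stores, and a set $D$ of $l\geq1$ couriers. An \emph{order} is a pair $o=(b,s)\in B\times S$. It has value $v(o)=v_b(s)\geq0$ to its buyer, and courier $d$ can deliver it at a finite cost $c_d(o)\geq0$. Stores have zero cost. A \emph{trade} is an order together with a courier, and an \emph{allocation} $\x$ is a set of trades in which no buyer, store, or courier appears twice. Its orders form a matching $\Omega_\x$ between $B$ and $S$. Its \emph{welfare} $W(\x)$ is the sum of $v(o)-c_d(o)$ over its trades, and it is \emph{efficient} if it attains the maximum welfare $\OPT$. For a set $Z$ of orders we write $v(Z)=\sum_{o\in Z}v(o)$ and $Z+o=Z\cup\{o\}$.

Each store has a purchase price $p_s\geq0$, and each order has a compensation $w_o\geq0$ and a tip $t_o\geq0$. In a trade, the buyer obtains $v(o)-p_s-t_o$, the courier obtains $w_o+t_o-c_d(o)$, and the platform pays the \emph{subsidy} $w_o-p_s$, which may be negative. Not trading is always an option and gives utility zero. The \emph{minimum tip} $\underline t_{bs}$ is the least tip with which $b$ can make $(b,s)$ a utility-maximizing choice for some courier, when she may reset all her own tips and everything else is fixed.

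\begin{definition}[\citealp{gmp}]
Prices, compensations, tips, and an allocation form a \emph{with-tip equilibrium}, or simply an \emph{equilibrium}, if:
\begin{itemize}
\item each buyer's choice maximizes her utility when store $s$ is evaluated at $v_b(s)-p_s-\underline t_{bs}$, and a buyer who buys pays the minimum tip;
\item each courier's choice maximizes her utility;
\item unsold stores have price zero, and undelivered orders have compensation and tip zero.
\end{itemize}
An allocation is \emph{supported} if it is part of an equilibrium.
\end{definition}

It is convenient to describe equilibria by utilities. Given numbers $(u_d)_{d\in D}$, let
\[
\tau_o=\min_{d\in D}\{c_d(o)+u_d\}.
\]

\begin{lemma}\label{lem:conditions}
An allocation $\x$ is supported if and only if there are nonnegative numbers $u_b,p_s,u_d$, equal to zero for all agents who do not trade, such that
\begin{align}
c_d(o)+u_d&=\tau_o &&\text{for every trade $(o,d)$ of $\x$},\tag{C}\label{eq:C}\\
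u_b+p_s&=v(o) &&\text{for every $o=(b,s)\in\Omega_\x$},\tag{B1}\label{eq:B1}\\
u_b+p_s&\geq v(o)-\tau_o &&\text{for every $o=(b,s)\notin\Omega_\x$}.\tag{B2}\label{eq:B2}
\end{align}
In that case $\x$ is supported by the prices $p_s$, zero tips, and compensations $w_o=\tau_o$ on $\Omega_\x$.
\end{lemma}
\begin{proof}
Take such numbers and the stated payments. Courier $d$ obtains $u_d$, and no order gives her more. Hence the minimum tip is $0$ on $\Omega_\x$ and $\tau_o$ elsewhere, and \eqref{eq:B1} and~\eqref{eq:B2} say that buyers choose optimally.

Conversely, take an equilibrium, let $u_b$ and $u_d$ be its utilities, and add each paid tip to the price of the corresponding store. Then \eqref{eq:B1} holds. For a trade $(o,d)$ and any $d'$ we have $c_d(o)+u_d=w_o+t_o\leq c_{d'}(o)+u_{d'}$, which is~\eqref{eq:C}. A tip of $\tau_o$ attracts a courier to an undelivered order $o$, so $\underline t_o\leq\tau_o$. Since prices have only been raised, \eqref{eq:B2} follows.
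\end{proof}

In any equilibrium, the subsidy on a trade $((b,s),d)$ equals
\begin{equation}\label{eq:subsidy}
u_b+u_d-\big(v_b(s)-c_d(b,s)\big).
\end{equation}

\paragraph{Demand graph.} We fix a bipartite graph $E\subseteq B\times S$ such that all orders outside $E$ have value zero. One may always take $E=B\times S$. Removing the orders outside $E$ from an allocation does not lower its welfare, so some efficient allocation has all its orders in $E$. For such allocations Lemma~\ref{lem:conditions} involves only $E$, since \eqref{eq:B2} is trivial for orders of value zero. The lemma also treats buyers and stores symmetrically.

\paragraph{Assignment games.} Let $\nu(G)$ be the maximum weight of a matching in an edge-weighted bipartite graph $G$. A \emph{cover} gives each vertex a nonnegative number so that the two ends of each edge sum to at least its weight. We use two classical facts.
\begin{itemize}
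\item[(A1)] The minimum total of a cover is $\nu(G)$. A matching and a cover are both optimal if and only if the cover is tight on the matched edges and zero on the unmatched vertices \citep{ss}.
\item[(A2)] For either side of $G$, one minimum cover gives every vertex $i$ of that side its largest value over all minimum covers. This value is $\nu(G)-\nu(G-i)$ \citep{demange,leonard}.
\end{itemize}

The following example shows how efficiency can fail: several buyers may count on the same idle courier.

\begin{example}\label{ex:towns}
Two towns are at distance $1$. For $i\in\mathbb Z_4$, buyer $b_i$ and store $s_i$ are in the first town if $i$ is odd and in the second if $i$ is even. Let $v_{b_i}(s_i)=10$ and $v_{b_i}(s_{i+1})=11.25$, with all other values zero. A courier pays for the distance from her origin to the store, to the buyer, and to her destination. Each town is both origin and destination for two couriers. Two more couriers travel one way between the towns, in opposite directions.

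The four local orders can be delivered for free, for welfare $40$. The four valued out-of-town orders cost at least $1+1+2+2$, for welfare at most $39$. Any other matching has at most three valued orders. So an efficient allocation delivers the local orders and leaves the one-way couriers idle. Then $\tau_o\leq1$ for each out-of-town order. Summing~\eqref{eq:B2} gives $\sum_b u_b+\sum_s p_s\geq41$, whereas \eqref{eq:B1} makes this sum $40$. There is no efficient equilibrium.
\end{example}

\section{Markets with Arbitrary Costs}\label{sec:general}

In this section we determine which cost arrays support efficient allocations under all valuations, and then give two hardness results. The hardness proofs are in Appendix~\ref{app:general}.

\subsection{Characterizing the Costs that Guarantee Efficiency}

For any set $Z$ of at most $l$ orders, not necessarily a matching, let $C(Z)$ be the minimum cost of assigning them to distinct couriers. This function is nondecreasing. For $|Z|<l$ and $o\notin Z$, let $C(o\mid Z)=C(Z+o)-C(Z)$.

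Given a matching $\Omega\subseteq E$, call its orders \emph{old} and the other orders of $E$ \emph{new}. An \emph{exchange} is a path or cycle $P\subseteq E$, alternating between old and new orders, such that the symmetric difference $\Omega\sd P$ is a matching. Every other matching in $E$ differs from $\Omega$ by vertex-disjoint exchanges. So, for any edge weights, $\Omega$ has maximum weight if and only if no exchange increases its weight.

\begin{lemma}[cf.\ \citealp{gmp}, Lemma~4.4]\label{lem:test}
An allocation $\x$ with $\Omega=\Omega_\x\subseteq E$ is supported if and only if its total cost is $C(\Omega)$ and either $|\Omega|=l$ or every exchange $P$ satisfies
\begin{equation}\label{eq:test}
v(\Omega\sd P)-v(\Omega)\leq\sum_{o\in P\setminus\Omega}C(o\mid\Omega).
\end{equation}
An equilibrium supporting $\x$, or a violation of these conditions, can be found in polynomial time.
\end{lemma}
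\begin{proof}
Consider the bipartite graph between $\Omega$ and $D$ with weights $H-c_d(o)$, for large $H$. Apply (A1), writing the cover value of $o$ as $H-\tau_o$. It shows that courier utilities that are nonnegative, vanish on idle couriers, and satisfy~\eqref{eq:C} exist exactly when $\x$ has cost $C(\Omega)$. If $|\Omega|=l$, we may add a large constant to all of them. Then \eqref{eq:B2} is trivial, and we satisfy~\eqref{eq:B1} with $u_b=0$.

If $|\Omega|<l$, an idle courier forces $\tau_o\leq H$, so these utility vectors are exactly the courier parts of the minimum covers. By (A2) the largest is $u_d=C^{-d}(\Omega)-C(\Omega)$, where $C^{-d}$ is the minimum cost without courier $d$. It gives $\tau_o=C(o\mid\Omega)$ for $o\notin\Omega$. Raising $\tau$ only relaxes~\eqref{eq:B2}, so we may use this vector. By (A1), suitable $u_b$ and $p_s$ then exist exactly when $\Omega$ is a maximum-weight matching of $E$ for the weights $v(o)$ on old orders and $v(o)-C(o\mid\Omega)$ on new ones. This is~\eqref{eq:test}. Each step is a bipartite matching computation.
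\end{proof}

\begin{theorem}\label{thm:exact}
Fix the costs and the graph $E$. The following are equivalent.
\begin{itemize}
\item[(i)] For all valuations that vanish outside $E$, every efficient allocation with orders in $E$ is supported.
\item[(ii)] For every matching $\Omega\subseteq E$ with $|\Omega|<l$ and every exchange $P$,
\begin{equation}\label{eq:exchange}
C(\Omega\sd P)-C(\Omega)\leq\sum_{o\in P\setminus\Omega}C(o\mid\Omega).
\end{equation}
\end{itemize}
If all costs are positive, they are also equivalent to:
\begin{itemize}
\item[(iii)] For all valuations that vanish outside $E$, an efficient equilibrium exists.
\end{itemize}
\end{theorem}
\begin{proof}
An efficient allocation with orders $\Omega$ has cost $C(\Omega)$. If $|\Omega|<l$, it also satisfies $v(\Omega\sd P)-v(\Omega)\leq C(\Omega\sd P)-C(\Omega)$ for every exchange $P$. So (ii) implies (i) by Lemma~\ref{lem:test}. Clearly (i) implies (iii).

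Now suppose that $\Omega$ and $P$ violate~\eqref{eq:exchange}, and put $\Omega'=\Omega\sd P$. Since $C$ is nondecreasing, $P$ contains a new order $e$. Choose $\theta$ and $L$ with
\[
\sum_{o\in P\setminus\Omega}C(o\mid\Omega)<\theta<C(\Omega')-C(\Omega),\qquad L>C(\Omega)+\theta .
\]
Let $I$ be the set of buyers and stores matched in both $\Omega$ and $\Omega'$. Give each order of $\Omega\cup\Omega'$ value $L$ for each of its ends that lies in $I$, add $\theta$ to the value of $e$, and give all other orders value zero.

Delivering $\Omega$ at minimum cost yields welfare $L|I|-C(\Omega)$. An allocation whose orders in $\Omega\cup\Omega'$ miss a vertex of $I$ has welfare at most $L(|I|-1)+\theta$, which is smaller. As $P$ is a single path or cycle, the only matchings in $\Omega\cup\Omega'$ that match all of $I$ are $\Omega$ and $\Omega'$. An allocation containing $\Omega'$ has welfare at most $L|I|+\theta-C(\Omega')$, which is again smaller. So $\Omega$ is the order set of an efficient allocation, and it is the only such set if costs are positive. But $v(\Omega')-v(\Omega)=\theta$ violates~\eqref{eq:test}. Hence (i) fails, and with positive costs so does (iii).
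\end{proof}

\subsection{Computational Barriers}

Condition (ii) has exponentially many inequalities. Unless P${}={}$NP, it has no equivalent form that can be checked in polynomial time.

\begin{theorem}\label{thm:conp}
Deciding whether given costs satisfy the conditions of Theorem~\ref{thm:exact} is coNP-complete, even for positive costs and $E=B\times S$.
\end{theorem}

Some assumption is also needed for any multiplicative welfare guarantee in polynomial time, even against the benchmark of the best equilibrium.

\begin{theorem}\label{thm:hard}
It is NP-hard to distinguish markets that have an efficient equilibrium of positive welfare from markets in which every equilibrium has negative welfare.
\end{theorem}

\section{Markets with Regular Costs}\label{sec:regular}

We now turn to conditions that can be checked one store, or one buyer, at a time.

\subsection{Three Structures on Costs}

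\begin{definition}\label{def:structures}
Let $a$ be a store or a buyer, and let $E_a$ be the set of orders of $E$ that contain $a$. Costs are
\begin{itemize}
\item \emph{additive at $a$} if $c_d(o)=g(o)+f(d)$ on $E_a\times D$, for some $g:E_a\to\Rp$ and $f:D\to\Rp$;
\item \emph{sandwiched at $a$} if $\max\{g(o),f(d)\}\leq c_d(o)\leq g(o)+f(d)$ for some such $g$ and $f$;
\item \emph{regular at $a$} if \eqref{eq:R} holds for all $o,o'\in E_a$ and $d,d'\in D$.
\end{itemize}
A market is additive, sandwiched, or regular if, in each connected component of $E$, costs have that property at all stores or at all buyers.
\end{definition}

The three kinds of markets in \citet{gmp} are all additive. For single-minded buyers, let $E$ be the set of positively valued orders, so that $|E_b|\leq1$. Additive costs are sandwiched. Writing $\mu(o)=\min_d c_d(o)$, costs that are sandwiched at $a$ satisfy
\begin{equation}\label{eq:triangle}
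c_d(o')\leq f(d)+g(o')\leq c_d(o)+\mu(o')\qquad\text{for all }o,o'\in E_a\text{ and }d\in D,
\end{equation}
and so they are regular at $a$.

\begin{proposition}\label{prop:examples}
Fix a store $s$.
\begin{itemize}
\item[(a)] Let $\rho\geq0$ be a distance that obeys the triangle inequality but need not be symmetric, and let $h_d$ be the home of courier $d$. The round-trip costs $c_d(b,s)=\rho(h_d,s)+\rho(s,b)+\rho(b,h_d)$ are sandwiched at $s$. They remain so after adding nonnegative terms $c(b,s)+c_d(s)$.
\item[(b)] If all costs at $s$ are within a factor $2$ of each other, they are sandwiched at $s$.
\item[(c)] If, for each courier separately, the costs at $s$ are within a factor $\varphi=(1+\sqrt5)/2$ of each other, they are regular at $s$.
\end{itemize}
With any larger constant in (b) or (c), costs need not be regular.
\end{proposition}
\begin{proof}
For (a), take $g(b,s)=\rho(s,b)+\rho(b,s)$ and $f(d)=\rho(h_d,s)+\rho(s,h_d)$. Each of the three required bounds is one triangle inequality. Extra terms $c(b,s)$ and $c_d(s)$ are added to $g$ and $f$. For (b), let $g$ and $f$ both equal the smallest cost at $s$. For (c), use $\varphi-1=1/\varphi$:
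\[
c_d(o')-c_d(o)\leq \frac{c_d(o)}{\varphi}\leq\frac{c_{d'}(o)}{\varphi}+[c_d(o)-c_{d'}(o)]^+\leq c_{d'}(o')+[c_d(o)-c_{d'}(o)]^+ .
\]
Finally, let $c_d(o)=c_{d'}(o)=1$ and $c_d(o')=\lambda$. Then \eqref{eq:R} fails if $c_{d'}(o')=1$ and $\lambda>2$, and also if $c_{d'}(o')=1/\lambda$ and $\lambda>\varphi$.
\end{proof}

\subsection{Existence of Efficient Equilibria}

\begin{theorem}\label{thm:main}
Every regular market has an efficient equilibrium. More precisely, every efficient allocation $\x$ with orders in $E$ is supported by an equilibrium with zero tips in which each trade $(o,d)$, with $o=(b,s)$, satisfies
\[
c_d(o)\leq p_s\leq v(o)\qquad\text{and}\qquad c_d(o)\leq w_o\leq v(o).
\]
In particular, the total subsidy is at most $\OPT$. Given $\x$, this equilibrium can be computed in polynomial time.
\end{theorem}

The idea is that the tips along an exchange pay for carrying it out. By~\eqref{eq:R}, all but one of its new orders can take over the courier of an adjacent old order. Only one further courier has to be found, so the double counting of Example~\ref{ex:towns} does no harm.

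\begin{proof}
Let $\Omega=\Omega_\x$. For $o\in\Omega$, let $d(o)$ be its courier and put $c(o)=c_{d(o)}(o)$.

\paragraph{Step 1. Compensations.} Consider the vectors $(u_d)\geq0$ that vanish on idle couriers and for which the numbers $w_o=c(o)+u_{d(o)}$ satisfy
\begin{equation}\label{eq:wages}
w_o\leq v(o)\quad\text{and}\quad w_o\leq c_d(o)+u_d\qquad\text{for all }o\in\Omega,\ d\in D.
\end{equation}
By efficiency, $\x$ is a maximum-weight matching between $\Omega$ and $D$ for the weights $v(o)-c_d(o)$. So (A1) provides such a vector. The set of these vectors is compact, and we fix one that maximizes $\sum_d u_d$. Then \eqref{eq:C} holds, and $c(o)\leq w_o=\tau_o\leq v(o)$ on $\Omega$.

Call $d$ \emph{tight} for $o\in\Omega$ if $w_o=c_d(o)+u_d$. In that case $w_o\geq c_d(o)$, so every courier $d'$ has $u_{d'}\geq[c_d(o)-c_{d'}(o)]^+$ by~\eqref{eq:wages}. If $o'\in E$ shares with $o$ an end at which costs are regular, then \eqref{eq:R}, with $d'$ attaining $\tau_{o'}$, gives
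\begin{equation}\label{eq:redirect}
c_d(o')-c_d(o)\leq\tau_{o'}\qquad\text{for every $d$ that is tight for $o$.}
\end{equation}

A \emph{chain} from $d_0$ is a sequence $d_0,o_1,d_1,o_2,\dots$ of distinct couriers and orders of $\Omega$ in which $d(o_i)=d_{i-1}$ and $d_i$ is tight for $o_i$. We claim that every courier $d_0$ starts a chain that ends at an idle courier, possibly $d_0$ herself, or at an order with $w_o=v(o)$. Otherwise, let $R$ be the set of couriers on chains from $d_0$. None of them is idle. Each of their orders has $w_o<v(o)$ and has no tight courier outside $R$. Raising $u_d$ by the same small amount for all $d\in R$ then preserves~\eqref{eq:wages}, contradicting maximality.

To \emph{shift} along a chain that ends at an idle courier or at an order, hand each $o_i$ to $d_i$, and cancel the last order $o^\times$ if the chain ends at an order. Afterwards $d_0$ is free and every remaining order has a tight courier. Handing over $o_i$ raises the cost by $u_{d_{i-1}}-u_{d_i}$. The sum telescopes, so the shift changes welfare by
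\begin{equation}\label{eq:shift}
-u_{d_0}\ \text{ if nothing is canceled},\qquad -u_{d_0}+w_{o^\times}-v(o^\times)\ \text{ otherwise.}
\end{equation}

\paragraph{Step 2. No exchange is profitable.} For an exchange $P$, let
\[
\Gamma(P)=\sum_{o\in P\setminus\Omega}\big(v(o)-\tau_o\big)-\sum_{o\in P\cap\Omega}v(o).
\]
If $P$ is a path, we allow one old order $\hat o$ at an end of $P$ to be \emph{marked}. For $Q\subseteq P$, let $\hat c(Q)=c(\hat o)$ if $Q$ contains a marked order, and $\hat c(Q)=0$ otherwise. We show that, with or without a mark,
\begin{equation}\label{eq:claim}
\Gamma(P)+\hat c(P)\leq0 .
\end{equation}
This statement is symmetric in buyers and stores, and $P$ lies in one component of $E$. So we may assume that costs are regular at the stores of $P$. Direct old orders from buyer to store and new orders from store to buyer. Then $P$ is a directed path or cycle, and a new order shares its store with its predecessor, if it has one. Call a new order an \emph{heir} if it has an unmarked predecessor. Only the first new order of a path can fail to be an heir.

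\emph{Case I. Every new order is an heir.} Remove the old orders of $P$ from $\x$, and hand each new order to the courier of its predecessor. The cost of the marked order is saved. By~\eqref{eq:redirect}, welfare changes by at least $\Gamma(P)+\hat c(P)$. As $\x$ is efficient, \eqref{eq:claim} follows.

\emph{Case II. The first new order $e$ is not an heir.} Let $d_0$ attain $\tau_e=c_{d_0}(e)+u_{d_0}$. Take a chain from $d_0$ that ends at an idle courier or at an order with $w_o=v(o)$. If it contains the marked order, cut it off at that order. Shift along the resulting chain, and let $o^\times$ be the canceled order, if there is one.

If $o^\times$ is an unmarked order of $P$, then it comes after $e$, and we let $P_1$ be the part of $P$ up to and including $o^\times$. Otherwise let $P_1=P$. Either way, $P_1$ is an exchange, and no heir in $P_1$ has predecessor $o^\times$. After the shift, remove the remaining old orders of $P_1$, hand $e$ to $d_0$, and hand each heir in $P_1$ to the courier who was carrying its predecessor. This gives an allocation $\x'$, since its orders lie in $\Omega\sd P_1$ and its couriers are distinct. We bound $W(\x')-W(\x)\leq0$ from below using \eqref{eq:redirect} and~\eqref{eq:shift}. The term $u_{d_0}$ and the cost of delivering $e$ add up to $\tau_e$. Unless the marked order is canceled, it is not on the chain and still has its original courier after the shift.
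\begin{itemize}
\item Suppose that nothing is canceled, or that $o^\times\notin P$. The shift changes welfare by $-u_{d_0}$, so $0\geq W(\x')-W(\x)\geq\Gamma(P)+\hat c(P)$.
\item Suppose that $o^\times$ is the marked order. The loss of $v(o^\times)$ is already counted in $\Gamma(P)$, so $0\geq\Gamma(P)+w_{o^\times}\geq\Gamma(P)+\hat c(P)$.
\item Suppose that $o^\times$ is an unmarked order of $P$. Then $w_{o^\times}=v(o^\times)$, and the same count gives $0\geq\Gamma(P_1)+v(o^\times)+\hat c(P_1)$. Let $P_2$ be the part of $P$ from $o^\times$ onward, including $o^\times$. It is an exchange whose new orders are all heirs, so $0\geq\Gamma(P_2)+\hat c(P_2)$ by Case~I. Now add the two inequalities, using $\Gamma(P)=\Gamma(P_1)+\Gamma(P_2)+v(o^\times)$ and $\hat c(P)=\hat c(P_1)+\hat c(P_2)$.
\end{itemize}
This proves~\eqref{eq:claim}.

\paragraph{Step 3. Prices.} Let $r_s=c(o)$ if $s$ is sold in the order $o\in\Omega$, and let $r_s=0$ if $s$ is unsold. Give $o=(b,s)\in E$ the weight $v(o)-r_s$ if it is old, and $v(o)-\tau_o-r_s$ if it is new. An exchange $P$ makes at most one sold store unsold, and the old order $\hat o$ of that store is at an end of $P$. So $P$ changes the weight of $\Omega$ by $\Gamma(P)+c(\hat o)$ if there is such a store, and by $\Gamma(P)$ if not. By~\eqref{eq:claim}, $\Omega$ has maximum weight.

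Let $(u_b,q_s)$ be a minimum cover, and put $p_s=q_s+r_s$. By (A1), $u_b$ and $p_s$ vanish on agents who do not trade, and they satisfy \eqref{eq:B1} and~\eqref{eq:B2}. Moreover $c(o)\leq p_s\leq v(o)$ for $o=(b,s)\in\Omega$. Lemma~\ref{lem:conditions} gives the equilibrium. Each trade is subsidized by at most $v(o)-c(o)$, and Steps~1 and~3 each solve one linear program of polynomial size.
\end{proof}

By Proposition~\ref{prop:examples}(a), an efficient equilibrium therefore exists whenever couriers make round trips. Example~\ref{ex:towns} shows that it matters that the trips are closed.

\subsection{Regularity Cannot Be Weakened}

\begin{theorem}\label{thm:maximal}
Suppose that \eqref{eq:R} fails for $o=(b,s)$, $o'=(b',s)$, and couriers $d,d'$. Then there are a store $s_0$, whose costs do not depend on the buyer, and valuations such that the market with buyers $b,b'$, stores $s,s_0$, and couriers $d,d'$ has no efficient equilibrium. The same holds with the roles of buyers and stores exchanged.
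\end{theorem}
\begin{proof}
Write $\alpha=c_d(o)$, $\alpha'=c_{d'}(o)$, $\beta=c_d(o')$, $\beta'=c_{d'}(o')$, and $h=[\alpha-\alpha']^+$. The violation says that $\eta=\beta-\alpha-\beta'-h$ is positive, which forces $b\neq b'$ and $d\neq d'$. Let every delivery from $s_0$ cost $1$ for $d'$ and $1+\beta$ for $d$. For large $L$, set
\[
v_b(s)=2L,\qquad v_b(s_0)=L+1+h,\qquad v_{b'}(s)=L+\beta'+h+\eta/2,\qquad v_{b'}(s_0)=0 .
\]
Delivering $o$ alone yields $2L-\min\{\alpha,\alpha'\}=2L-\alpha+h$, and adding $(b',s_0)$ lowers welfare. Delivering both $(b,s_0)$ and $o'$ costs at least $1+\beta$, and so yields at most $2L-\alpha+h-\eta/2$. Every other allocation yields at most $L+O(1)$. Hence an efficient allocation delivers $o$ alone.

Suppose it is supported. If $d'$ is idle then $u_{d'}=0$. Otherwise $d$ is idle, and \eqref{eq:C} gives $\alpha'+u_{d'}\leq\alpha$. In both cases $u_{d'}\leq h$, so $\tau_{(b,s_0)}\leq1+h$ and $\tau_{o'}\leq\beta'+h$. Since $p_{s_0}=u_{b'}=0$, condition~\eqref{eq:B2} gives $u_b\geq L$ and $p_s\geq L+\eta/2$. This contradicts $u_b+p_s=2L$. The last statement follows from the symmetry of Lemma~\ref{lem:conditions}.
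\end{proof}

Take $E=B\times S$. By a \emph{store-by-store condition} we mean a property of the cost matrix $(c_d(b,s))_{d,b}$ of a single store that is preserved when buyers or couriers leave, and that holds whenever costs do not depend on the buyer. Each property in Definition~\ref{def:structures} is of this kind. Theorems~\ref{thm:main} and~\ref{thm:maximal} show that there is a unique weakest one that guarantees efficiency.

\begin{corollary}
Imposing a store-by-store condition on all stores guarantees an efficient equilibrium if and only if the condition implies regularity.
\end{corollary}

They also determine how far single-mindedness can be relaxed by restricting which orders have value.

\begin{corollary}
A graph $E$ guarantees an efficient equilibrium, for all sets of couriers, all costs, and all valuations that vanish outside $E$, if and only if it is a disjoint union of stars.
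\end{corollary}
\begin{proof}
Costs are additive at the leaves of a star, so Theorem~\ref{thm:main} applies to a union of stars. Any other bipartite graph contains a path $s_0,b,s,b'$. Place the market of Theorem~\ref{thm:maximal} on these agents, and give all other orders value $0$ and cost $1$. Its proof applies unchanged.
\end{proof}

\subsection{Computing Equilibria with High Welfare}

In a regular market, \eqref{eq:exchange} holds by Theorems~\ref{thm:main} and~\ref{thm:exact}. So whenever the test of Lemma~\ref{lem:test} fails, it produces an allocation of strictly higher welfare. With integer data, repeating this reaches an equilibrium in pseudo-polynomial time. For sandwiched markets we can do better.

\begin{theorem}\label{thm:convert}
Given a sandwiched market and any allocation $\x$, one can compute in polynomial time an equilibrium of welfare at least $W(\x)$.
\end{theorem}
\begin{proof}
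We use only orders in $E$. By the symmetry of Lemma~\ref{lem:conditions}, we may exchange the names of the two sides within any component of $E$. So assume that \eqref{eq:triangle} holds at every store.

Let $Z\subseteq E$ be a set of at most $l$ orders with distinct stores; buyers may repeat. Let $G_Z$ be the subgraph of $E$ induced by all buyers and the stores of $Z$, with weight $v(o)$ for $o\in Z$ and $v(o)-\mu(o)$ otherwise. Let $u^Z_b=\nu(G_Z)-\nu(G_Z-b)$ be the buyer part of the buyer-optimal minimum cover from (A2). The algorithm is as follows.
\begin{enumerate}
\item Set $Z=\Omega_\x\cap E$.
\item Let $\Omega$ be a maximum-weight matching of $G_Z$.
\item If $|\Omega|<l$ and some $o=(b,s)\in E$, with $s$ unmatched in $\Omega$, satisfies $v(o)-u^\Omega_b>C(o\mid\Omega)$, set $Z=\Omega+o$ and return to step~2.
\item Otherwise, output $\Omega$ with a minimum-cost assignment of couriers.
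\end{enumerate}
We first record four facts about the sets $Z$ and $\Omega$ in step~2. Let $(u^Z,p)$ be the buyer-optimal minimum cover of $G_Z$.

\emph{(a) We have $v(\Omega)-C(\Omega)\geq\nu(G_Z)-C(Z)$.} Take a minimum-cost assignment of $Z$, and hand each order of $\Omega$ to the courier serving its store. By~\eqref{eq:triangle}, $C(\Omega)\leq C(Z)+\sum_{o\in\Omega\setminus Z}\mu(o)$.

\emph{(b) The matching $\Omega$ has maximum weight in $G_\Omega$, and $u^\Omega\geq u^Z$.} For each $(b,s)\in\Omega$, raise $p_s$ to $v_b(s)-u^Z_b$. Orders outside $\Omega$ weigh no more in $G_\Omega$ than in $G_Z$. So we obtain a cover of $G_\Omega$ that is tight on $\Omega$ and zero on unmatched buyers. Now apply (A1) and (A2).

\emph{(c) If a store $s$ of $Z$ is unmatched in $\Omega$, then $u^Z_b\geq v(o)-\mu(o)$ for all $o=(b,s)\in E$.} This holds because $p_s=0$.

\emph{(d) If the store $s$ of $o\in E$ is unmatched in $\Omega$, then $u^{\Omega+o}\geq u^\Omega$.} This is the familiar effect of adding a seller \citep{dg}. Let $(u,q)$ and $(u',q')$ be the buyer-optimal minimum covers of $G_\Omega$ and $G_{\Omega+o}$. Taking maxima and minima coordinatewise, $(\min(u,u'),\max(q,q'))$ covers $G_\Omega$, and $(\max(u,u'),\min(q,q'))$, with $q'_s$ at $s$, covers $G_{\Omega+o}$. Their totals add up to $\nu(G_\Omega)+\nu(G_{\Omega+o})$, so both are minimum covers. Hence $\max(u,u')\leq u'$.

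\paragraph{Running time.} By (b) and (d), the numbers $u_b$ never decrease. Once a store of $Z$ is left unmatched in step~2, fact (c) shows that each of its orders satisfies $v(o)-u_b^\Omega\leq\mu(o)\leq C(o\mid\Omega)$ from then on. So step~3 never selects it again. Each store is thus added at most once, and step~2 runs at most $n+1$ times.

\paragraph{Welfare.} The initial $Z$ is a matching, so (a) gives $v(\Omega)-C(\Omega)\geq v(Z)-C(Z)\geq W(\x)$ after the first round. Suppose that step~3 adds $o=(b,s)$ to $\Omega$, and let $\Omega'$ be the next matching. By (b),
\[
\nu(G_{\Omega+o})\geq\nu(G_\Omega-b)+v(o)=v(\Omega)-u^\Omega_b+v(o)>v(\Omega)+C(o\mid\Omega).
\]
Then (a) gives $v(\Omega')-C(\Omega')>v(\Omega)-C(\Omega)$.

\paragraph{Equilibrium.} If the output has $|\Omega|=l$, Lemma~\ref{lem:test} applies directly. Otherwise, extend the buyer-optimal minimum cover of $G_\Omega$ by zero at the unsold stores. The result covers $E$ for the weights $v(o)$ on old orders and $v(o)-C(o\mid\Omega)$ on new ones. At sold stores this follows from $C(o\mid\Omega)\geq\mu(o)$, and at unsold stores from the stopping rule. By (b), the total of this cover is $v(\Omega)$. So $\Omega$ has maximum weight, \eqref{eq:test} holds, and Lemma~\ref{lem:test} provides the equilibrium.
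\end{proof}

\begin{corollary}
For every $\alpha\geq1$, an equilibrium of welfare at least $\OPT/\alpha$ can be found in polynomial time in all sandwiched markets if and only if maximum-weight 3-dimensional matching has a polynomial-time $\alpha$-approximation.
\end{corollary}
\begin{proof}
Run the approximation algorithm on the trades of positive welfare, and apply Theorem~\ref{thm:convert}. Conversely, given weights $a_{bsd}\in[0,K]$, with weight zero for absent triples, set $v_b(s)=2K$ and $c_d(b,s)=2K-a_{bsd}$. This market is sandwiched by Proposition~\ref{prop:examples}(b), and welfare equals weight.
\end{proof}

Thus an efficient equilibrium of a sandwiched market is NP-hard to find, although it always exists. One can achieve $\alpha=1.786$ using \citet{tw}, and $\alpha=3/2+\varepsilon$ using the preprint of \citet{wyy}.

\subsection{The Role of Subsidies}

The bound on the subsidy in Theorem~\ref{thm:main} cannot be improved, even for sandwiched costs.

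\begin{example}\label{ex:tight}
Take buyers $b_i$, stores $s_j$, and couriers $d_k$ with $i,j,k\in\{0,1\}$. All values are $3$. A trade costs $2$ if $i+j+k$ is even and $4$ if it is odd, so the market is sandwiched. Two disjoint trades have opposite parities. Hence $\OPT=1$, and an efficient allocation is a single even trade $(b_i,s_j,d_k)$. The trades $(b_i,s_{1-j},d_{1-k})$ and $(b_{1-i},s_{1-j},d_k)$ are also even, so \eqref{eq:B2} forces $u_{b_i}\geq1$ and $u_{d_k}\geq1$. By~\eqref{eq:subsidy}, every efficient equilibrium has subsidy at least $1=\OPT$. Note also that taking each even trade with weight $1/2$ gives a fractional allocation of welfare $2$.
\end{example}

Our last result identifies what additivity provides beyond regularity.

\begin{theorem}\label{thm:subsidy}
\leavevmode
\begin{itemize}
\item[(a)] Every additive market has an efficient equilibrium in which $w_o\leq p_s$ for every delivered order $o=(b,s)$. It can be computed in polynomial time.
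\item[(b)] Any store-by-store condition that guarantees an efficient equilibrium with total subsidy at most zero implies additivity.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Consider the linear program that maximizes welfare over fractional allocations with orders in $E$, using each agent at most once in total. It has an integral optimum, by the flow construction of \citet[Theorem~5.1]{gmp}. To see this, name the sides of each component so that $c_d(b,s)=g(b,s)+f_s(d)$. Use unit-capacity arcs
\[
\text{source}\to b\to s\to s'\to d\to\text{sink},
\]
where $(b,s)\in E$ and $s'$ is a copy of $s$. The arc $b\to s$ earns $v_b(s)-g(b,s)$, and the arc $s'\to d$ costs $f_s(d)$. A fractional allocation gives a flow with the same objective value. An optimal flow can be taken integral, and it then decomposes into an allocation $\x$, which is efficient.

Return to the original names. An optimal dual solution consists of $u_b,q_s,u_d\geq0$ with $u_b+q_s+u_d\geq v(o)-c_d(o)$ for all $o=(b,s)\in E$ and all $d$. By complementary slackness, it is tight on the trades of $\x$ and zero on agents who do not trade. This gives~\eqref{eq:C}. Put $p_s=q_s+\tau_o$ if $s$ is sold in the order $o$, and $p_s=q_s=0$ otherwise. Then \eqref{eq:B1} holds, and \eqref{eq:B2} follows from $p_s\geq q_s$. Finally, $p_s\geq\tau_o=w_o$ on every trade.

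(b) Suppose that the condition admits a store $s$ at which costs are not additive. Then there are buyers $b_1,b_2$ and couriers $d_1,d_2$ with
\[
\eta=c_{d_1}(b_1,s)+c_{d_2}(b_2,s)-c_{d_2}(b_1,s)-c_{d_1}(b_2,s)>0 .
\]
Keep only these agents and add stores $s_1,s_2$. Every delivery from $s_i$ is free for $d_i$ and costs $L$ for the other courier, where $L$ is large. Let $v_{b_i}(s_i)=L$, $v_{b_i}(s_{3-i})=0$, and $v_{b_i}(s)=L+c_{d_i}(b_i,s)-\eta/4$. The two trades $(b_i,s_i,d_i)$ yield $2L$. Replacing one of their stores by $s$ yields $2L-\eta/4$, and every other allocation yields at most $L+O(1)$. So the first allocation is the only efficient one, and it leaves $s$ unsold. By~\eqref{eq:B2},
\[
(u_{b_1}+u_{d_2})+(u_{b_2}+u_{d_1})\geq v_{b_1}(s)-c_{d_2}(b_1,s)+v_{b_2}(s)-c_{d_1}(b_2,s)=2L+\eta/2 .
\]
By~\eqref{eq:subsidy}, every efficient equilibrium has total subsidy at least $\eta/2$.
\end{proof}

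\section{Discussion}\label{sec:discussion}

Among store-by-store conditions, regularity is exactly what guarantees an efficient equilibrium, and additivity is exactly what guarantees one without subsidy. Between them lie the sandwiched costs, which include round trips. For these, a platform can choose its allocation by any method and then reach an equilibrium in polynomial time without losing welfare.

We leave the following questions open.
\begin{itemize}
\item Our polynomial-time conversion needs sandwiched costs. For other regular markets we have only a pseudo-polynomial bound, because the cost of redirecting a courier is no longer bounded by the fixed quantity $\mu(o')$. Is there a polynomial-time conversion for all regular markets?
\item Theorem~\ref{thm:subsidy}(b) concerns conditions on stores. We have not determined the weakest buyer-by-buyer condition that makes subsidies unnecessary.
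\item The tight example for the subsidy and the hardness of exact optimization both use general sandwiched costs. Round-trip costs may allow a smaller subsidy or a better approximation ratio.
\end{itemize}

\appendix
\section{Missing Proofs in Section~\ref{sec:general}}\label{app:general}

Both reductions start from 3-dimensional matching. Given $T\subseteq B_0\times S_0\times D_0$ with $|B_0|=|S_0|=|D_0|=k\geq1$, it is NP-complete to decide whether $T$ contains a perfect matching, that is, $k$ disjoint triples \citep{karp}.

\begin{proof}[Proof of Theorem~\ref{thm:conp}]
A pair $(\Omega,P)$ that violates~\eqref{eq:exchange} can be verified in polynomial time, so the problem is in coNP.

For hardness, take buyers $B_0\cup\{b,b'\}$, stores $S_0\cup\{s,s'\}$, and couriers $D_0\cup\{d^*\}$ together with two more. Every matching then has at most $k+2<l$ orders. Let $o^*=(b,s)$, $e=(b,s')$, and $e'=(b',s)$. A courier $d\in D_0$ is \emph{suited} to $o\in B_0\times S_0$ if $(o,d)\in T$. All $k+1$ couriers in $D_0\cup\{d^*\}$ are suited to $e$ and $e'$, and there are no other suited pairs. Put $K=4k+6$. The order $o^*$ costs $1$ for everyone. Every other order costs $K-2$ for suited couriers and $K$ for the rest.

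Let $r(Z)\leq k+1$ be the largest number of orders of $Z$ that can be given to distinct suited couriers. Let $\gamma(o^*)=1$, and $\gamma(o)=K$ for all other orders. Then $C(Z)=\sum_{o\in Z}\gamma(o)-2r(Z)$. So the left side of~\eqref{eq:exchange} minus its right side equals
\[
2\Delta-\sum_{o\in P\cap\Omega}\gamma(o),\qquad\text{where}\quad \Delta=r(\Omega)-r(\Omega\sd P)+\sum_{o\in P\setminus\Omega}\big(r(\Omega+o)-r(\Omega)\big).
\]
Since $\Delta\leq(k+1)+(k+2)=K/2$, a violating exchange has no old order other than $o^*$. It has at least two new orders, because $C$ is nondecreasing. So it consists of $o^*$ and one new order at each end of $o^*$. The order $o^*$ does not affect $r$. If one of the two new orders has no suited courier, then $\Delta=0$. Hence a violating exchange must be $P=\{e,o^*,e'\}$.

For this exchange, $\Omega$ is $o^*$ together with an arbitrary matching in $B_0\times S_0$. We have $r(\Omega)\leq k$, $r(\Omega+e)=r(\Omega+e')=r(\Omega)+1$, and $r(\Omega\sd P)=\min\{r(\Omega)+2,k+1\}$. So $2\Delta-1>0$ exactly when $r(\Omega)=k$. Such an $\Omega$ exists if and only if $T$ has a perfect matching.
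\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Start with buyers $B_0$, stores $S_0$, and couriers $D_0$. Orders in $B_0\times S_0$ have value $3$, and the trades in $T$ have cost zero. For each $d\in D_0$, add a gadget with its own buyers $b_1,b_2$, stores $s_1,s_2$, and couriers $d_1,d_2$. The order $(b_i,s_i)$ has value $2$ and is free for $d_i$. The orders $(b_1,s_2)$ and $(b_2,s_1)$ have value $3$ and are free for $d$. All remaining values are $0$, and all remaining costs are $10k$. There are $3k$ couriers, so an allocation with a costly trade has welfare at most $9k-10k<0$.

Suppose that $T$ has a perfect matching. Add to it the trades $(b_i,s_i,d_i)$ of all gadgets. Each courier then creates the largest welfare she can, so this allocation is efficient, with welfare $7k$. It has cost zero and uses every courier, so it is supported by Lemma~\ref{lem:test}.

Conversely, consider an equilibrium of nonnegative welfare. It uses only free trades. We claim that every $d\in D_0$ carries a trade in $T$, so that $T$ has a perfect matching. If not, consider the gadget of a courier $d$ who does not.
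\begin{itemize}
\item Suppose that $d$ is idle. Then $(b_1,s_2)$ and $(b_2,s_1)$ are undelivered and have $\tau_o=0$. So \eqref{eq:B2} gives $u_{b_1}+u_{b_2}+p_{s_1}+p_{s_2}\geq6$. But $u_{b_i}+p_{s_i}$ is $2$ if $(b_i,s_i)$ is delivered and $0$ if not, a contradiction.
\item Suppose that $d$ works in her gadget, say on $(b_1,s_2)$. Then $b_2$, $s_1$, $d_1$, and $d_2$ do not trade. Applying~\eqref{eq:B2} to $(b_1,s_1)$ and $(b_2,s_2)$ gives $u_{b_1}\geq2$ and $p_{s_2}\geq2$. This contradicts $u_{b_1}+p_{s_2}=3$.\qedhere
\end{itemize}
\end{proof}

\end{document}
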